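\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\test}{\mathrm{test}}

\begin{document}

\title[Pointwise multipliers via a weighted product estimate]{Pointwise multipliers on Lie groups\\ via a weighted product estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie groups, pointwise multipliers, Besov spaces, Triebel--Lizorkin spaces, weights}
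\subjclass[2020]{46E35, 22E30, 43A15}

\begin{abstract}
Let $G$ be a sub-Riemannian Lie group of local dimension $d$. We give a short proof of the theorems of Bruno, Peloso and Vallarino on the pointwise multipliers of the Triebel--Lizorkin spaces $F^{p,q}_\alpha$ and the Besov spaces $B^{p,q}_\alpha$ with $\alpha>d/p$. One weighted product estimate treats both scales, and it gives the full range of Besov indices whether or not $G$ is stratified.
\end{abstract}

\maketitle

\section{Introduction}

A function space which is an algebra is multiplied into itself by its own elements. On a noncompact domain it usually has many other multipliers, and one would like to describe them. Strichartz~\cite{Str} showed that the multipliers of a Sobolev space on $\R^d$ of order $\alpha>d/p$ are the functions which lie in it locally uniformly. The same holds for Triebel--Lizorkin spaces, see~\cite{RS}. The question for Besov spaces, raised by Peetre~\cite{Peetre}, was answered by Nguyen and Sickel~\cite{NS}: the uniformly local description is correct when $q\ge p$, while for $q<p$ one has to test against $\ell^p$ sums of bump functions.

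Bruno, Peloso and Vallarino~\cite{BPV3} carried these results over to the spaces defined by the sub-Laplacian of a noncompact connected Lie group of local dimension $d$. They treat $F^{p,q}_\alpha$ for $p,q\in(1,\infty)$ and $\alpha>d/p$. For $B^{p,q}_\alpha$ they reach all $\alpha>d/p$ on stratified groups, and a smaller range on general groups, because their proof relies on finite differences. Calzi~\cite{Calzi} has recently removed this restriction, in the wider setting of filtered Lie groups; see also~\cite{Calzi2} for groups of polynomial growth. According to the introduction of~\cite{Calzi}, that paper follows and improves the procedure of~\cite{BPV3}, after developing algebra properties and localization.

\smallskip

Our purpose is to prove all the multiplier theorems of~\cite{BPV3}, on every group and with the full range of Besov indices, by one short argument. Let $\X$ be one of these spaces. We show that
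\begin{equation}\label{key}
\|fg\|_{\X}\lesssim \|g/w\|_\infty\,\|fw\|_{\X}+\|f\|_\infty\,\|g\|_{\X}
\end{equation}
for every positive function $w$ whose derivatives are bounded by a multiple of $w$. We then show that, if $\alpha>d/p$, every $g\in\X$ lies below such a $w$ which is an $\ell^p$ sum of bump functions. Hence a bounded function which multiplies these sums into $\X$ multiplies all of $\X$.

The function $g$ is never cut into pieces, so no localization theorem is needed. Nor do we use finite differences, induction on the smoothness, interpolation of function spaces, or any previously established property of $\X$. We quote three facts about the group: the volume bounds for balls, the Gaussian upper bounds for the heat kernel and its derivatives, and the local Hardy--Littlewood maximal theorem.

The ingredients have well-known ancestors. For $w=1$, inequality~\eqref{key} is the algebra property of $\X\cap L^\infty$, see~\cite[Theorem 7.1]{BPV1}. Our proof of it adapts the telescoping argument of Bony and Meyer~\cite{Bony,Meyer}, with the semigroup operators used in~\cite{BCF,Fe}. The use of the local suprema of $g$ as a test sequence comes from~\cite{NS,BPV3}. Replacing such a sequence by a slowly varying majorant is analogous to Tao's frequency envelopes~\cite{Tao}. What we believe to be new is the reduction of the multiplier problem to~\eqref{key}.

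\smallskip

Section~\ref{sec:prelim} describes the setting and shows how to decompose elements of $\X$ into smooth functions. In Section~\ref{sec:mult} we prove~\eqref{key} and characterize the multipliers of all the spaces at once. In Section~\ref{sec:unif} we deduce the uniformly local descriptions.

\section{Setting and preliminaries}\label{sec:prelim}

Throughout, $G$ is a noncompact connected Lie group with identity $e$, left Haar measure $\lambda$ and modular function $\delta$, and $X_1,\dots,X_\kappa$ are linearly independent left-invariant vector fields satisfying H\"ormander's condition. For a word $J=(j_1,\dots,j_k)$, possibly empty, we put $X_J=X_{j_1}\cdots X_{j_k}$ and $|J|=k$. We write $d_C$ for the Carnot--Carath\'eodory distance, $|x|=d_C(x,e)$ and $B_r=\{x:|x|<r\}$. The norm of $L^p=L^p(G,\lambda)$ is $\|\cdot\|_p$. The sub-Laplacian
\[
\Ls=-\sum_{j=1}^\kappa\big(X_j^2+(X_j\delta)(e)X_j\big)
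\]
generates a symmetric semigroup with a smooth kernel:
\[
\e^{-t\Ls}f(x)=\int_G f(y)\,p_t(y^{-1}x)\,d\lambda(y).
\]
We use the following standard facts; see~\cite{VSC}, \cite[Lemma 3.1]{BPV1} and~\cite[Section 1]{BPV2}. There are $d,D>0$ such that
\begin{equation}\label{volume}
\lambda(B_r)\asymp r^d\quad(0<r\le1),\qquad \lambda(B_r)\lesssim \e^{Dr}\quad(r\ge1).
\end{equation}
For each word $J$ there is $c>0$ such that
\begin{equation}\label{gauss}
|X_Jp_t(x)|\lesssim t^{-(d+|J|)/2}\,\e^{-c|x|^2/t},\qquad 0<t\le1,\ x\in G.
\end{equation}
Finally, by~\eqref{volume} and Vitali's covering lemma, the local maximal operator
\[
\mathcal M\varphi(x)=\sup_{0<r\le1}\frac1{\lambda(B_r)}\int_{xB_r}|\varphi|\,d\lambda
\]
is bounded on $L^s$ for $s\in(1,\infty]$. Constants implicit in $\lesssim$ and $\asymp$ may depend on the group, the vector fields, the indices and the fixed cut-off functions. They never depend on the time variables or on the functions being estimated.

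\subsection{Triebel--Lizorkin and Besov spaces}
Fix $\alpha>0$ and $q\in[1,\infty]$, and let $m$ be the least integer greater than $\alpha/2$. The letter $\X$ stands either for $F^{p,q}_\alpha$ with $p\in(1,\infty)$, or for $B^{p,q}_\alpha$ with $p\in[1,\infty]$. For a measurable function $(t,x)\mapsto \Phi_t(x)$ on $(0,1)\times G$ we set
\[
\|\Phi_t\|_E=
\begin{cases}
\big\|\,\|t^{-\alpha/2}\Phi_t\|_{L^q((0,1),dt/t)}\big\|_p&\text{if }\X=F^{p,q}_\alpha,\\[3pt]
\big\|t^{-\alpha/2}\|\Phi_t\|_p\big\|_{L^q((0,1),dt/t)}&\text{if }\X=B^{p,q}_\alpha;
\end{cases}
\]
the time variable inside $\|\cdot\|_E$ is a dummy variable. As in~\cite{BPV3}, $\X$ consists of the $f\in L^p$ for which
\[
\|f\|_\X=\|f\|_p+\|Q_tf\|_E<\infty,\qquad\text{where } Q_t=(t\Ls)^m\e^{-t\Ls}.
\]

Since $0<\alpha/2<m$, we have
\begin{gather}
\|t^m\varphi\|_E\asymp\|\varphi\|_p,\qquad
\Big\|\int_0^s|\Phi_t|\,\frac{dt}t\Big\|_p\lesssim s^{\alpha/2}\|\Phi_t\|_E\quad(0<s\le1),\label{holder}\\
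\Big\|\int_0^1\min(1,s/t)^m|\Phi_t|\,\frac{dt}t\Big\|_E\lesssim\|\Phi_t\|_E.\label{hardy}
\end{gather}
The first estimate is immediate, and the second is H\"older's inequality in $t$. For~\eqref{hardy}, where the norm on the left is taken in $(s,x)$, extend $\Phi_t$ by zero for $t\ge1$ and substitute $t=s/r$. As $\|\Phi_{s/r}\|_E\le r^{-\alpha/2}\|\Phi_t\|_E$, Minkowski's inequality gives~\eqref{hardy} with the finite constant $\int_0^\infty\min(1,r)^mr^{-\alpha/2}\,dr/r$.

\subsection{Gaussian averages}
Choose $c$ so that~\eqref{gauss} holds whenever $|J|\le4m$. For $0<t\le1$ put
\[
k_t(x)=t^{-d/2}\e^{-c|x|^2/t},\qquad T_t\varphi(x)=\int_Gk_t(x^{-1}y)\,|\varphi(y)|\,d\lambda(y).
\]
The kernel of $T_t$ is symmetric, because $|x^{-1}y|=d_C(x,y)$. Part (2) of the next lemma is proved by the duality argument of Fefferman and Stein~\cite{FS}.

\begin{lemma}\label{lem:gauss}
\emph{(1)} For fixed $A\ge0$ and $r\in[1,\infty]$ one has $\|\e^{A|\cdot|}k_t\|_{r'}\lesssim t^{-d/(2r)}$.

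\emph{(2)} The operators $T_t$ are uniformly bounded on $L^p$, and $\|T_t\Phi_t\|_E\lesssim\|\Phi_t\|_E$.
\end{lemma}

\begin{proof}
Outside $B_1$ we have $k_t\lesssim\e^{-c|\cdot|^2/2}$. Splitting $B_1$ by the radii $r_j=\min(2^j\sqrt t,1)$ and using~\eqref{volume}, we get
\begin{equation}\label{split}
k_t\lesssim \e^{-c|\cdot|^2/2}+\sum_{j\ge0}2^{jd}\e^{-c4^{j-1}}\frac{\one_{B_{r_j}}}{\lambda(B_{r_j})}.
\end{equation}
With~\eqref{volume}, this gives (1) for $r'=1$. The case $r'=\infty$ is clear, and H\"older's inequality gives the others.

By (1) and Schur's test, the $T_t$ are uniformly bounded on every Lebesgue space. This proves (2) in the Besov case. By~\eqref{split}, $T^*\varphi=\sup_tT_t\varphi$ is dominated by $\mathcal M\varphi$ plus an integral operator to which Schur's test applies. So $T^*$ is bounded on $L^s$ for $s>1$.

In the Triebel--Lizorkin case, absorb the factor $t^{-\alpha/2}$ into $\Phi_t$. Suppose $q\le p$, and let $\varphi\ge0$ have norm one in $L^{(p/q)'}$; note that $(p/q)'>1$. H\"older's inequality gives $(T_t\Phi_t)^q\lesssim T_t(|\Phi_t|^q)$, whence by symmetry
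\[
\int_G\varphi\int_0^1(T_t\Phi_t)^q\,\frac{dt}t\,d\lambda
\lesssim\int_GT^*\varphi\int_0^1|\Phi_t|^q\,\frac{dt}t\,d\lambda
\lesssim\Big\|\int_0^1|\Phi_t|^q\,\frac{dt}t\Big\|_{p/q}.
\]
The supremum over $\varphi$ is the required bound. If $q>p$, then $q'<p'<\infty$, and the bound follows from the previous case by duality.
\end{proof}

\subsection{Pointwise multipliers}
Let $(x_n)_{n\in\N}$ be a maximal family such that the balls $x_nB_{1/2}$ are disjoint. The balls $x_nB_1$ then cover $G$. Comparing volumes, a point belongs to at most $\lambda(B_{R+1/2})/\lambda(B_{1/2})$ of the balls $x_nB_R$. This bounded overlap implies
\begin{equation}\label{overlap}
\Big\|\sum_n\one_{x_nB_3}\varphi_n\Big\|_p\lesssim\big\|(\|\varphi_n\|_p)_n\big\|_{\ell^p}.
\end{equation}
Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put
\[
\eta_n=\eta(x_n^{-1}\cdot)\Big/\sum_k\eta(x_k^{-1}\cdot).
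\]
Then $\eta_n\ge0$ is supported in $x_nB_2$, and $\sum_n\eta_n=1$. By left invariance and bounded overlap, $\sup_n\|X_J\eta_n\|_\infty<\infty$ for each $J$.

\begin{definition}
The spaces $M\X$, $\X_{\test}$ and $\X_{\unif}$ consist of the measurable functions $f$ for which the corresponding quantity below is finite, where $\|h\|_\X=\infty$ if $h\notin\X$:
\begin{gather*}
\|f\|_{M\X}=\sup_{\|g\|_\X\le1}\|fg\|_\X,\qquad
\|f\|_{\X_{\test}}=\sup_{\|\gamma\|_{\ell^p}\le1}\Big\|f\sum_n\gamma_n\eta_n\Big\|_\X,\\
\|f\|_{\X_{\unif}}=\sup_n\|f\eta_n\|_\X.
\end{gather*}
For $\X=B^{p,q}_\alpha$, the space $\X_{\test}$ is the one called $M^{p,q}_\alpha$ in~\cite{BPV3}.
\end{definition}

Sequences with one nonzero entry show that $\|f\|_{\X_{\unif}}\le\|f\|_{\X_{\test}}$.

\subsection{Smooth decompositions}
For a smooth function $\varphi$ and $0<t\le1$, consider the nonnegative function
\[
[\varphi]_t=\sum_{|J|\le2m}t^{|J|/2}|X_J\varphi|.
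\]
The operator $\Ls^k$ is a linear combination of the $X_J$ with $|J|\le2k$. From this and the Leibniz rule,
\begin{equation}\label{bracket}
|\varphi|\le[\varphi]_t\le[\varphi]_1,\qquad t^m|\Ls^m\varphi|\lesssim[\varphi]_t,\qquad[\varphi\psi]_t\lesssim[\varphi]_t[\psi]_t.
\end{equation}
We define
\[
P_t=\sum_{k=0}^{m-1}\frac{(t\Ls)^k}{k!}\e^{-t\Ls},\qquad S_t=P_t-t^mP_1,\qquad R_t=-t\partial_tS_t=\frac{Q_t}{(m-1)!}+mt^mP_1.
\]
The term $t^mP_1$ is subtracted so that $S_1=0$, which spares us a separate low-frequency term.

Let $f\in L^p$. By~\eqref{gauss}, $[P_tf]_t\lesssim T_tf$. For $s\in[t/4,t/2]$ we have $Q_tf=(t/s)^m\e^{-(t-s)\Ls}Q_sf$ and $k_{t-s}\lesssim k_t$, so~\eqref{gauss} also gives $[Q_tf]_t\lesssim T_t(Q_sf)$. Averaging over $s$, we obtain
\begin{equation}\label{SR}
[S_tf]_t\lesssim T_tf+T_1f,\qquad [R_tf]_t\lesssim T_tf^\sharp_t+t^mT_1f,
\end{equation}
where $f^\sharp_t=\int_{t/4}^{t/2}|Q_sf|\,ds/s$. By~\eqref{hardy} and~\eqref{holder},
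\begin{equation}\label{sharp}
\|f^\sharp_t\|_E\lesssim\|f\|_\X,\qquad\|f^\sharp_t\|_p\lesssim t^{\alpha/2}\|f\|_\X.
\end{equation}

The next lemma is a counterpart of the classical description of Euclidean spaces by sums of smooth functions, cf.~\cite{Meyer,RS}.

\begin{lemma}\label{lem:dec}
\emph{(1)} If $f\in\X$, then $\|[R_tf]_t\|_E\lesssim\|f\|_\X$, and
\[
f=\lim_{t\to0}S_tf=\int_0^1R_tf\,\frac{dt}t\qquad\text{almost everywhere.}
\]

\emph{(2)} If $h_t(x)$ is smooth on $(0,1)\times G$ and $\|[h_t]_t\|_E<\infty$, then $h=\int_0^1h_t\,dt/t$ converges absolutely almost everywhere, and $\|h\|_\X\lesssim\|[h_t]_t\|_E$.
\end{lemma}

\begin{proof}
(1) The estimate follows from~\eqref{SR}, Lemma~\ref{lem:gauss}\,(2), \eqref{sharp} and~\eqref{holder}. By~\eqref{holder} again, $S_\varepsilon f=\int_\varepsilon^1R_tf\,dt/t$ converges almost everywhere and in $L^p$ as $\varepsilon\to0$. The limit is $f$, because $S_\varepsilon$ is symmetric and $S_\varepsilon\varphi\to\varphi$ in $L^{p'}$ for $\varphi\in C_c^\infty$.

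(2) The convergence and the bound for $\|h\|_p$ follow from~\eqref{holder}. By~\eqref{gauss}, $|Q_sh_t|\lesssim T_s[h_t]_t$. Moving $\Ls^m$ onto $h_t$ and using~\eqref{bracket}, we also get
\[
|Q_sh_t|=s^m|\e^{-s\Ls}\Ls^mh_t|\lesssim(s/t)^mT_s[h_t]_t
\]
at every point where the right-hand side is finite. (The equality holds for the compactly supported functions $h_t\sum_{n\le N}\eta_n$, and passes to the limit by dominated convergence.) Fubini's theorem now yields
\[
|Q_sh|\lesssim T_s\Big(\int_0^1\min(1,s/t)^m[h_t]_t\,\frac{dt}t\Big),
\]
and we conclude by Lemma~\ref{lem:gauss}\,(2) and~\eqref{hardy}.
\end{proof}

\section{Multipliers and weights}\label{sec:mult}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Suppose that $\alpha>d/p$, or that $\X=B^{p,1}_{d/p}$ with $p<\infty$. Then $M\X=\X_{\test}$, and the two norms are equivalent. In particular $MB^{p,q}_\alpha=M^{p,q}_\alpha$ for all $p,q\in[1,\infty]$ and $\alpha>d/p$.
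\end{theorem}

We first prove~\eqref{key}, which holds for every $\alpha>0$, and then construct the weight to which it will be applied.

\subsection{The product estimate}
Given $K\ge1$, we call $w$ a \emph{$K$-weight} if it is smooth and positive, and $[w]_1\le Kw$.

\begin{proposition}\label{prop:product}
Let $w$ be a $K$-weight. If $f$ and $g/w$ are bounded, and $fw$ and $g$ belong to $\X$, then
\[
\|fg\|_\X\lesssim\|g/w\|_\infty\|fw\|_\X+\|f\|_\infty\|g\|_\X.
\]
The constant depends on $w$ only through $K$.
\end{proposition}

\begin{proof}
Each $X_J(1/w)$ equals $1/w$ times a polynomial in the quotients $X_Iw/w$ with $|I|\le|J|$. Hence $[1/w]_t\lesssim1/w$. Integrating $\sum_j|X_j\log w|\le K$ along horizontal curves gives $w(y)\le\e^{Kd_C(x,y)}w(x)$, so $T_tw\lesssim w$ by Lemma~\ref{lem:gauss}\,(1). Put $u=fw$. Then~\eqref{SR} shows that
\[
[S_tu]_t\lesssim\|f\|_\infty\,w,\qquad[S_tg]_t\lesssim\|g/w\|_\infty\,w.
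\]
The product $S_tu\,S_tg$ vanishes at $t=1$, and by Lemma~\ref{lem:dec}\,(1) it tends to $ug$ almost everywhere as $t\to0$. Differentiating it in $t$, we find
\[
fg=\frac{ug}w=\int_0^1h_t\,\frac{dt}t,\qquad h_t=\frac1w\big(R_tu\,S_tg+S_tu\,R_tg\big).
\]
When we estimate $h_t$ by~\eqref{bracket}, the factors $w$ and $1/w$ cancel:
\[
[h_t]_t\lesssim\|g/w\|_\infty[R_tu]_t+\|f\|_\infty[R_tg]_t.
\]
The two parts of Lemma~\ref{lem:dec} give the result.
\end{proof}

\subsection{A smooth majorant}

\begin{proposition}\label{prop:majorant}
Let $\X$ be as in Theorem~\ref{thm:main}. There is $K$ with the following property: for every nonzero $g\in\X$ there is a $K$-weight $w=\sum_n\gamma_n\eta_n$ such that
\[
|g|\le w\ \text{ almost everywhere},\qquad\|\gamma\|_{\ell^p}\lesssim\|g\|_\X.
\]
In particular $\|g\|_\infty\le\|\gamma\|_{\ell^\infty}\lesssim\|g\|_\X$.
\end{proposition}

\begin{proof}
Fix $A>D$, so that $\e^{-A|\cdot|}\in L^1$, and define $\mathcal N\varphi(x)=\|\e^{-Ad_C(x,\cdot)}\varphi\|_p$. Then
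\begin{equation}\label{N}
\begin{gathered}
\mathcal N\varphi(x)\le\e^{Ad_C(x,y)}\mathcal N\varphi(y),\qquad
T_t\varphi\lesssim t^{-d/(2p)}\mathcal N\varphi,\\
\|(\mathcal N\varphi(x_n))_n\|_{\ell^p}\lesssim\|\varphi\|_p.
\end{gathered}
\end{equation}
The first bound is the triangle inequality. The second follows from H\"older's inequality and Lemma~\ref{lem:gauss}\,(1). The third holds because the balls $x_nB_{1/2}$ are disjoint, so that $\sum_n\e^{-Ad_C(x_n,y)}\lesssim\|\e^{-A|\cdot|}\|_1$ uniformly in $y$.

Consider the positive function
\[
W=\mathcal Ng+\int_0^1t^{-d/(2p)}\mathcal Ng^\sharp_t\,\frac{dt}t.
\]
By Lemma~\ref{lem:dec}\,(1), \eqref{SR} and~\eqref{N}, we have $|g|\le\int_0^1|R_tg|\,dt/t\lesssim W$ almost everywhere. By~\eqref{N} and Minkowski's inequality,
\[
\|(W(x_n))_n\|_{\ell^p}\lesssim\|g\|_p+\int_0^1t^{-d/(2p)}\|g^\sharp_t\|_p\,\frac{dt}t\lesssim\|g\|_\X.
\]
The last step uses the second bound in~\eqref{sharp} if $\alpha>d/p$, and the first if $\X=B^{p,1}_{d/p}$.

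Now let $w=\sum_nW(x_n)\eta_n$. The first bound in~\eqref{N} gives $W\asymp W(x_n)$ on $x_nB_2$. Since $\sum_n\eta_n=1$, it follows that $w\asymp W$. Since the $\eta_n$ have bounded overlap and uniformly bounded derivatives, it also follows that $[w]_1\lesssim W\lesssim w$. None of the constants depends on $g$, so a fixed multiple of $w$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\X_{\test}$. By bounded overlap and the last assertion of Proposition~\ref{prop:majorant},
\[
\|f\|_\infty\lesssim\sup_n\|f\eta_n\|_\infty\lesssim\|f\|_{\X_{\unif}}\le\|f\|_{\X_{\test}}.
\]
Given a nonzero $g\in\X$, take $w=\sum_n\gamma_n\eta_n$ from Proposition~\ref{prop:majorant}. Then $\|g/w\|_\infty\le1$ and $\|fw\|_\X\le\|f\|_{\X_{\test}}\|\gamma\|_{\ell^p}$. Proposition~\ref{prop:product} gives
\[
\|fg\|_\X\lesssim\|fw\|_\X+\|f\|_\infty\|g\|_\X\lesssim\|f\|_{\X_{\test}}\|g\|_\X.
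\]

Conversely, let $\gamma\in\ell^p$ and $v=\sum_n\gamma_n\eta_n$. We have $[v]_1\lesssim\sum_n|\gamma_n|\one_{x_nB_2}$ and $v=\int_0^1mt^mv\,dt/t$. Hence Lemma~\ref{lem:dec}\,(2), \eqref{holder} and~\eqref{overlap} give
\[
\|v\|_\X\lesssim\|[v]_1\|_p\lesssim\|\gamma\|_{\ell^p}.
\]
Therefore $\|f\|_{\X_{\test}}\lesssim\|f\|_{M\X}$.
\end{proof}

\section{Uniformly local spaces}\label{sec:unif}

We now identify $\X_{\test}$ in the cases where it has a simpler description.

\begin{theorem}\label{thm:unif}
One has $M\X=\X_{\unif}$, with equivalent norms, in each of the following cases:
\begin{itemize}
\item[\emph{(1)}] $\X=F^{p,q}_\alpha$ with $p\in(1,\infty)$, $q\in[1,\infty]$ and $\alpha>d/p$;
\item[\emph{(2)}] $\X=B^{p,q}_\alpha$ with $1\le p\le q\le\infty$ and $\alpha>d/p$;
\item[\emph{(3)}] $\X=B^{1,1}_d$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\|f\|_{\X_{\test}}\lesssim\|f\|_{\X_{\unif}}$. In all three cases, arbitrary functions $\Phi^n_t$ satisfy
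\begin{equation}\label{glue}
\Big\|\sum_n\one_{x_nB_3}\Phi^n_t\Big\|_E\lesssim\big\|(\|\Phi^n_t\|_E)_n\big\|_{\ell^p}.
\end{equation}
In case (1), apply the triangle inequality in $L^q(dt/t)$ and then~\eqref{overlap}. In cases (2) and (3), apply~\eqref{overlap} for each $t$ and then Minkowski's inequality, using $q\ge p$.

Let $f\in\X_{\unif}$, $\gamma\in\ell^p$ and $u_n=\gamma_n\eta_nf$. Choose $\psi\in C_c^\infty(B_3)$ with $\psi=1$ on $B_2$, and put $\psi_n=\psi(x_n^{-1}\cdot)$. Since $u_n=\psi_nu_n$, Lemma~\ref{lem:dec}\,(1) gives
\[
\sum_nu_n=\int_0^1h_t\,\frac{dt}t,\qquad h_t=\sum_n\psi_nR_tu_n,
\]
where the sums are locally finite. By~\eqref{bracket}, $[h_t]_t\lesssim\sum_n\one_{x_nB_3}[R_tu_n]_t$. From Lemma~\ref{lem:dec} and~\eqref{glue} we obtain
\[
\Big\|f\sum_n\gamma_n\eta_n\Big\|_\X\lesssim\big\|(\|u_n\|_\X)_n\big\|_{\ell^p}\le\|\gamma\|_{\ell^p}\|f\|_{\X_{\unif}}.\qedhere
\]
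\end{proof}

When $p=\infty$ the answer is simpler still.

\begin{theorem}\label{thm:infty}
If $\alpha>0$ and $q\in[1,\infty]$, then $MB^{\infty,q}_\alpha=B^{\infty,q}_\alpha$, with equivalent norms.
\end{theorem}

\begin{proof}
Let $\X=B^{\infty,q}_\alpha$. Proposition~\ref{prop:product} with $w=1$ gives $\|f\|_{M\X}\lesssim\|f\|_\X$. The sequence $\gamma\equiv1$ gives $\|f\|_\X\le\|f\|_{\X_{\test}}$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
In the numbering of the arXiv version of~\cite{BPV3}, Theorem~\ref{thm:unif} contains Theorems 3.1, 4.1, 4.2 and 5.1 of that paper. Theorem~\ref{thm:main} contains its Theorems 4.4 and 5.5, and Theorem~\ref{thm:infty} is its Theorem 4.14. The relative size of $p$ and $q$ affects the Besov case only through the use of Minkowski's inequality in~\eqref{glue}. The distinction cannot be avoided there: already on $\R^d$, the space $M^{p,q}_\alpha$ is strictly smaller than $B^{p,q}_{\alpha,\unif}$ when $q<p$, see~\cite{NS}.
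\end{remark}

\begin{thebibliography}{99}

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Sobolev algebras through heat kernel estimates}, J. \'Ec. polytech. Math. \textbf{3} (2016), 99--161.

\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{BPV1} T. Bruno, M. M. Peloso and M. Vallarino, \emph{Besov and Triebel--Lizorkin spaces on Lie groups}, Math. Ann. \textbf{377} (2020), 335--377.

\bibitem{BPV2} T. Bruno, M. M. Peloso and M. Vallarino, \emph{Potential spaces on Lie groups}, in: Geometric Aspects of Harmonic Analysis, Springer INdAM Series, 2021, 149--192; arXiv:1903.06415.

\bibitem{BPV3} T. Bruno, M. M. Peloso and M. Vallarino, \emph{Pointwise multipliers for Triebel--Lizorkin and Besov spaces on Lie groups}, Bull. Sci. Math. \textbf{188} (2023), 103320; arXiv:2303.13134.

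\bibitem{Calzi} M. Calzi, \emph{Besov and Triebel--Lizorkin spaces on filtered Lie groups, II: pointwise multiplication, localization, differences}, arXiv:2609.16902 (2026).

\bibitem{Calzi2} M. Calzi, \emph{Besov and Triebel--Lizorkin spaces on filtered Lie groups with polynomial growth, II: interpolation, localization, pointwise multiplication}, arXiv:2609.24642 (2026).

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{Fe} J. Feneuil, \emph{Algebra properties for Besov spaces on unimodular Lie groups}, Colloq. Math. \textbf{154} (2018), 205--240.

\bibitem{Meyer} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem{NS} V. K. Nguyen and W. Sickel, \emph{On a problem of Jaak Peetre concerning pointwise multipliers of Besov spaces}, Studia Math. \textbf{243} (2018), 207--231.

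\bibitem{Peetre} J. Peetre, \emph{New Thoughts on Besov Spaces}, Duke University Mathematics Series, Durham, 1976.

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, Berlin, 1996.

\bibitem{Str} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps. I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices (2001), no. 6, 299--328.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
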